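\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[text={6.0in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\arctanh}{arctanh}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sd}{\mathsf d}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathcal E}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Lipb}{\mathsf{Lip}_b(X)}
\newcommand{\RCD}{\mathsf{RCD}}

\begin{document}

\title[A short proof of the sharp Buser inequality]{A short proof of the sharp Buser inequality in $\RCD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dimension-free Buser inequality of De Ponti and Mondino in $\RCD(K,\infty)$ spaces, for every $K\in\R$ and for finite or infinite measure. One scalar differential inequality bounds the energy of the heat flow by the total variation of the initial datum, and the definition of the first eigenvalue then gives the result. No Lipschitz regularization of the heat flow and no duality argument are needed. The bound obtained is stronger than the original one: for $K=0$ it reads $\lambda_1\le\frac8\pi h^2$, which lowers the constant from $3.126\ldots$ to $2.546\ldots$.
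\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sd)$ be a complete and separable metric space with more than one point, and let $\mm$ be a Borel measure on $X$ with full support which is finite on bounded sets. We write $\Lipb$ for the Lipschitz functions with bounded support, and $|\nabla f|(x):=\limsup_{y\to x}|f(y)-f(x)|/\sd(x,y)$ for the slope, set to zero at isolated points. The spectral quantities of interest are
\begin{align*}
\lambda_1&:=\inf\bigg\{\frac{\int_X|\nabla f|^2\,d\mm}{\int_X f^2\,d\mm}:\ 0\not\equiv f\in\Lipb,\ \int_X f\,d\mm=0\bigg\} &&\text{if }\mm(X)<\infty,\\
\lambda_0&:=\inf\bigg\{\frac{\int_X|\nabla f|^2\,d\mm}{\int_X f^2\,d\mm}:\ 0\not\equiv f\in\Lipb\bigg\} &&\text{if }\mm(X)=\infty.
\end{align*}
A Borel set $A$ of finite measure has \emph{perimeter}
\[
\Per(A):=\inf\Big\{\liminf_{n\to\infty}\int_X|\nabla f_n|\,d\mm:\ f_n\in\Lipb,\ f_n\to\chi_A\text{ in }L^1(X,\mm)\Big\}.
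\]
The \emph{Cheeger constant} $h(X)$ is the infimum of $\Per(A)/\mm(A)$ over the Borel sets with $0<\mm(A)<\infty$ and $\mm(A)\le\mm(X)/2$. Multiplying $\mm$ by a constant changes none of $\lambda_1$, $\lambda_0$, $h(X)$, so finite measures will be normalized to have mass one.

Cheeger's inequality $\lambda_1\ge h(X)^2/4$ \cite{Cheeger} requires no curvature assumption. Buser \cite{Buser} found a converse on closed manifolds with Ricci curvature bounded below. Ledoux gave a proof based on the heat semigroup \cite{Ledoux0}, and later made the constants independent of the dimension \cite{Ledoux}. De Ponti and Mondino \cite{DM} obtained a version which is sharp in positive curvature and holds in all $\RCD(K,\infty)$ spaces (see Section \ref{sec:prel} for the definition). It is expressed through the function
\begin{equation}\label{eq:J}
J_K(t):=\begin{cases}
\sqrt{\frac{2}{\pi K}}\,\arctan\sqrt{e^{2Kt}-1}&\text{if }K>0,\\[2pt]
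\frac{2}{\sqrt\pi}\sqrt t&\text{if }K=0,\\[2pt]
\sqrt{-\frac{2}{\pi K}}\,\arctanh\sqrt{1-e^{2Kt}}&\text{if }K<0,
\end{cases}
\end{equation}
which in all three cases is determined by
\begin{equation}\label{eq:Jprime}
J_K(0)=0,\qquad J_K'(t)=\Big(\pi\int_0^te^{2Ks}\,ds\Big)^{-1/2}\quad\text{for }t>0.
\end{equation}

The purpose of this note is to give a simpler proof of their result. In the next statement, the inequalities between the outer terms and their sharpness make up \cite[Theorem 1.1]{DM}. The middle terms are an improvement which comes out of the proof.

\begin{theorem}[Implicit Buser inequality]\label{thm:main}
Let $K\in\R$ and let $(X,\sd,\mm)$ be an $\RCD(K,\infty)$ space.
\begin{itemize}
\item If $\mm(X)=1$, then
\begin{equation}\label{eq:main1}
h(X)\ \ge\ \sup_{t>0}\frac{\lambda_1}{J_K'(t)+\lambda_1J_K(t)}\ \ge\ \sup_{t>0}\frac{1-e^{-\lambda_1t}}{J_K(t)}.
\end{equation}
For $K>0$ both inequalities are equalities on $\R^d$, $d\ge1$, with the Euclidean distance and the Gaussian measure $(K/2\pi)^{d/2}e^{-K|x|^2/2}\,dx$.
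\item If $\mm(X)=\infty$, then
\begin{equation}\label{eq:main0}
h(X)\ \ge\ 2\sup_{t>0}\frac{\lambda_0}{J_K'(t)+\lambda_0J_K(t)}\ \ge\ 2\sup_{t>0}\frac{1-e^{-\lambda_0t}}{J_K(t)}.
\end{equation}
\end{itemize}
\end{theorem}

A suitable choice of $t$ in the middle terms gives a bound in closed form.

\begin{corollary}[Explicit Buser inequality]\label{cor:explicit}
Let $(X,\sd,\mm)$ be an $\RCD(K,\infty)$ space with $\mm(X)=1$. If $\lambda_1>\max\{K,0\}$, then
\begin{equation}\label{eq:closed}
\lambda_1\le\sqrt{\frac2\pi}\;h(X)\int_0^1\sqrt{\frac{\lambda_1}{r}-K}\;dr.
\end{equation}
Moreover, for any value of $\lambda_1$:
\begin{itemize}
\item if $K\ge0$, then $\lambda_1\le\frac8\pi h(X)^2$;
\item if $K<0$, then $\lambda_1\le\max\big\{1.84\,\sqrt{-K}\,h(X),\ 3.36\,h(X)^2\big\}$.
\end{itemize}
When $\mm(X)=\infty$, the same statements hold for the pair $(\lambda_0,h(X)/2)$ instead of $(\lambda_1,h(X))$.
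\end{corollary}

\subsection*{Comparison with previous results in the literature}
Let $H_t$ be the heat semigroup and $\E$ the Dirichlet energy. The proof in \cite{DM} has three stages. It first extends to $\RCD(K,\infty)$ spaces the pointwise reverse isoperimetric inequality of Bakry, Gentil and Ledoux (\cite{BL}, \cite[Proposition 8.6.1]{BGL}), which gives the sharp $L^\infty$-to-Lipschitz bound for $H_t$. Duality then turns this bound into an estimate for $\|f-H_tf\|_1$. Finally, that estimate is compared with the exponential decay of $H_t$ in $L^2$. Most of the work lies in the first stage. It uses an a priori Lipschitz regularization theorem \cite[Theorem 6.5]{AGS1}, Stein's theorem on the time regularity of $H_t$ in $L^p$, the asymptotics of the Gaussian isoperimetric function $I$ at $0$, and three successive passages to the limit under the integral sign. The later treatment by De Ponti and Stefani \cite{DS} takes an $L^\infty$-to-Lipschitz bound as its hypothesis, so it still needs the first stage to reach the constants of \cite{DM}.

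None of the three stages appears here. We estimate only the number $\E(H_{t/2}f)$, using that it equals $\E(H_{t-s}f,H_sf)$ for every $s\in(0,t)$. The Bakry--\'Emery gradient estimate, applied to the factor $H_sf$, shows that this number forces a bounded non-negative function of $s$ to decrease at a definite rate. Hence it cannot be large (Proposition \ref{prop:energy}). We then use $H_{t/2}f$ as a test function for the first eigenvalue. The semigroup only acts on bounded functions in $L^2$, and the one auxiliary parameter is removed in an inequality between real numbers.

Two ideas are borrowed. Differentiating $I(H_{t-s}f)$ against the heat flow, and combining $II''=-1$ with the Cauchy--Schwarz inequality, is the device of Bakry and Ledoux \cite{BL,BGL}, also used in \cite{DM}. Controlling the loss of $L^2$ norm along the heat flow by the perimeter is Ledoux's strategy \cite{Ledoux0,Ledoux}. The statement of Proposition \ref{prop:energy} can also be deduced from the pointwise inequality \cite[Proposition 3.1]{DM}, which has other applications and is not reproved here. Our contribution is the direct proof of the energy bound, and the observation that it suffices and gives more.

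The constants $8/\pi=2.546\ldots$, $1.84$ and $3.36$ in Corollary \ref{cor:explicit} replace $3.126\ldots$, $2.1$ and $4.4$ in \cite[Corollary 1.2]{DM}. For closed smooth manifolds with $\mathrm{Ric}\ge0$, Lai and Sun \cite{LS} recently obtained the optimal constant $\pi^2/4=2.467\ldots$, by applying the Heintze--Karcher comparison to isoperimetric hypersurfaces. Their theorem is stronger in that class, but does not cover $\RCD$ spaces or negative lower bounds. Since a circle has $\lambda_1=\frac{\pi^2}{4}h^2$, the constant $8/\pi$ is within $4\%$ of the best possible one for $\RCD(0,\infty)$ spaces. For $K>0$, the equality case in \cite[Theorem 1.1]{DM} was characterized in \cite{DMS}.

\section{Preliminaries}\label{sec:prel}

For $f\in L^2(X,\mm)$ let
\[
\E(f):=\inf\Big\{\liminf_{n\to\infty}\int_X|\nabla f_n|^2\,d\mm:\ f_n\in\Lipb,\ f_n\to f\text{ in }L^2(X,\mm)\Big\},
\]
which is twice the Cheeger energy, and let $\V:=\{\E<\infty\}$. For $f\in\V$ one has $\E(f)=\int_X|Df|_w^2\,d\mm$, where $|Df|_w$ is the minimal weak upper gradient. If $f\in\Lipb$, then $|Df|_w\le|\nabla f|$ $\mm$-a.e.

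The space is called $\RCD(K,\infty)$ if $\E$ is a quadratic form and the $\mathsf{CD}(K,\infty)$ condition of Lott--Villani and Sturm holds. The latter asks that any two probability measures with finite second moment and finite entropy relative to $\mm$ be joined by a $W_2$-geodesic along which the entropy is $K$-convex. We use the $\RCD(K,\infty)$ condition only through the following standard facts; see \cite{AGS,AGS1,AGMR} for (a) and (b).

\smallskip
(a) \emph{Calculus.} $\E$ is a strongly local Dirichlet form, and $\E(f,g)=\int_XDf\cdot Dg\,d\mm$ for a symmetric bilinear product with $Df\cdot Df=|Df|_w^2$ and $|Df\cdot Dg|\le|Df|_w|Dg|_w$. The space $\V\cap L^\infty$ is closed under products and under composition with $C^1$ functions vanishing at $0$, and the Leibniz and chain rules hold.

\smallskip
(b) \emph{Heat flow.} Let $\Delta$ be the self-adjoint generator of $\E$, so that $\E(f,g)=-\int_Xg\,\Delta f\,d\mm$ for $f\in D(\Delta)$ and $g\in\V$, and let $H_t=e^{t\Delta}$. For $f\in L^2$, the curve $t\mapsto H_tf\in L^2$ is continuous on $[0,\infty)$. On $(0,\infty)$ it is $C^1$, lies in $D(\Delta)\subset\V$ and has derivative $\Delta H_tf$. If $0\le f\le C$, then $0\le H_tf\le C$. If $f\in L^1\cap L^2$, then $\int_XH_tf\,d\mm=\int_Xf\,d\mm$.

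\smallskip
(c) \emph{Bakry--\'Emery estimate} (Savar\'e \cite[Corollary 3.5]{Savare}). For $f\in\V$ and $t>0$,
\begin{equation}\label{eq:BE}
|DH_tf|_w\le e^{-Kt}H_t(|Df|_w)\qquad\mm\text{-a.e.}
\end{equation}

\smallskip
Finally, the definitions of $\lambda_1$ and $\lambda_0$ give, for every $g\in\V$,
\begin{equation}\label{eq:Poincare}
\begin{aligned}
\lambda_1\Big(\|g\|_2^2-\Big(\int_Xg\,d\mm\Big)^2\Big)&\le\E(g)&&\text{if }\mm(X)=1,\\
\lambda_0\|g\|_2^2&\le\E(g)&&\text{if }\mm(X)=\infty.
\end{aligned}
\end{equation}
Indeed, by the definition of $\E$ it is enough to check this for $g\in\Lipb$, with $\int_X|\nabla g|^2\,d\mm$ on the right. The second line is then immediate. For the first, test $\lambda_1$ with $g-c_R\eta_R$, where $\eta_R=(1-\sd(\cdot,B_R(x_0)))^+$ and $c_R$ makes the mean zero, and let $R\to\infty$.

\section{Proof of Theorem \ref{thm:main}}

Let $\Phi$ be the standard normal distribution function and let $I:=\Phi'\circ\Phi^{-1}$ on $(0,1)$. Then $0<I\le1/\sqrt{2\pi}$ and $I'=-\Phi^{-1}$, so that $I''=-1/I$. For $\theta\in(0,1)$, the function $U(x):=\theta^{-1}I\big(\frac12+\theta(x-\frac12)\big)$ is therefore smooth on a neighbourhood of the closed interval $[0,1]$, where it satisfies
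\begin{equation}\label{eq:U}
U''=-\frac1U,\qquad 0<U\le\frac{1}{\theta\sqrt{2\pi}}.
\end{equation}

\begin{proposition}[Energy bound]\label{prop:energy}
Let $(X,\sd,\mm)$ be an $\RCD(K,\infty)$ space, and let $f\in\Lipb$ take values in $[0,1]$. Then
\begin{equation}\label{eq:energy}
\E(H_{t/2}f)\le\frac12J_K'(t)\int_X|\nabla f|\,d\mm\qquad\text{for every }t>0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $t>0$ and $\theta\in(0,1)$, and write $E:=\E(H_{t/2}f)$ and $P:=\int_X|\nabla f|\,d\mm$. For $s\in(0,t)$ set
\[
u_s:=H_{t-s}f,\qquad\rho_s:=H_s(|\nabla f|),\qquad y(s):=\int_XU(u_s)\,\rho_s\,d\mm.
\]
By (b), $u_s$ and $\rho_s$ belong to $D(\Delta)$, with $0\le u_s\le1$, $0\le\rho_s\le\sup|\nabla f|$ and $\int_X\rho_s\,d\mm=P$. In particular
\begin{equation}\label{eq:ybound}
0\le y(s)\le\frac{P}{\theta\sqrt{2\pi}}.
\end{equation}

We first compute $y'$. Put $U_0:=U-U(0)$. Since $\rho_s$ has constant mass and is uniformly bounded, Taylor's formula gives
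\begin{multline*}
y(s+\delta)-y(s)=\int_XU_0(u_s)(\rho_{s+\delta}-\rho_s)\,d\mm\\
+\int_XU'(u_s)(u_{s+\delta}-u_s)\rho_{s+\delta}\,d\mm+O\big(\|u_{s+\delta}-u_s\|_2^2\big).
\end{multline*}
The curves $u_s$ and $\rho_s$ are $C^1$ in $L^2$, so $y$ is differentiable. By (a), both $U_0(u_s)$ and $U'(u_s)\rho_s=(U'(u_s)-U'(0))\rho_s+U'(0)\rho_s$ belong to $\V$. We may thus integrate by parts, and the two terms containing $Du_s\cdot D\rho_s$ cancel:
\begin{equation}\label{eq:yprime}
\begin{aligned}
y'(s)&=\int_X\big(U_0(u_s)\,\Delta\rho_s-U'(u_s)\rho_s\,\Delta u_s\big)\,d\mm\\
&=\int_XU''(u_s)|Du_s|_w^2\,\rho_s\,d\mm=-\int_X\frac{|Du_s|_w^2}{U(u_s)}\,\rho_s\,d\mm.
\end{aligned}
\end{equation}

Now $\E(u_s,H_sf)=-\int_Xf\,\Delta H_tf\,d\mm$ does not depend on $s$, and at $s=t/2$ it equals $E$. By \eqref{eq:BE}, the Cauchy--Schwarz inequality and \eqref{eq:yprime},
\[
e^{Ks}E=e^{Ks}\int_XDu_s\cdot DH_sf\,d\mm\le\int_X|Du_s|_w\,\rho_s\,d\mm\le\sqrt{-y(s)\,y'(s)}.
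\]
Hence $(y^2)'\le-2e^{2Ks}E^2$ on $(0,t)$, and \eqref{eq:ybound} forces
\[
2E^2\int_0^te^{2Ks}\,ds\le\frac{P^2}{2\pi\theta^2}.
\]
Letting $\theta\uparrow1$ and recalling \eqref{eq:Jprime}, we obtain \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1}: the case $\mm(X)=1$.
Let $f\in\Lipb$ take values in $[0,1]$. Since $\frac{d}{ds}\|H_{s/2}f\|_2^2=-\E(H_{s/2}f)$, for every $t>0$ we have
\begin{equation}\label{eq:dissipation}
\|f\|_2^2=\|H_{t/2}f\|_2^2+\int_0^t\E(H_{s/2}f)\,ds.
\end{equation}
We apply \eqref{eq:Poincare} to $H_{t/2}f$, which has the same mean as $f$, and then Proposition \ref{prop:energy}:
\begin{equation}\label{eq:functional}
\begin{aligned}
\lambda_1\Big(\|f\|_2^2-\Big(\int_Xf\,d\mm\Big)^2\Big)&\le\E(H_{t/2}f)+\lambda_1\int_0^t\E(H_{s/2}f)\,ds\\
&\le\frac12\big(J_K'(t)+\lambda_1J_K(t)\big)\int_X|\nabla f|\,d\mm.
\end{aligned}
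\end{equation}
In the definition of $\Per(A)$ we may assume $0\le f_n\le1$, because truncation increases neither the slope nor the $L^1$ distance from $\chi_A$. Then $f_n\to\chi_A$ in $L^2$ as well, and \eqref{eq:functional} yields
\[
2\lambda_1\,\mm(A)\big(1-\mm(A)\big)\le\big(J_K'(t)+\lambda_1J_K(t)\big)\Per(A).
\]
Restricting to $0<\mm(A)\le1/2$, we get
\begin{equation}\label{eq:differential}
\lambda_1\le h(X)\big(J_K'(t)+\lambda_1J_K(t)\big)\qquad\text{for every }t>0,
\end{equation}
which is the first inequality in \eqref{eq:main1}.

Let $S$ be the middle term in \eqref{eq:main1}. By its definition, $(e^{\lambda_1t})'\le S\,(e^{\lambda_1t}J_K(t))'$ for all $t>0$. Integrating from $0$ gives $e^{\lambda_1t}-1\le S\,e^{\lambda_1t}J_K(t)$, which is the second inequality.

\smallskip
\textbf{Step 2}: the case $\mm(X)=\infty$.
The identity \eqref{eq:dissipation} still holds. The second line of \eqref{eq:Poincare} gives \eqref{eq:functional} with $\lambda_0$ in place of $\lambda_1$ and without the square of the mean. So, whenever $\mm(A)<\infty$,
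\[
2\lambda_0\,\mm(A)\le\big(J_K'(t)+\lambda_0J_K(t)\big)\Per(A).
\]
Thus \eqref{eq:differential} holds for the pair $(\lambda_0,h(X)/2)$, and the same integration proves \eqref{eq:main0}.

\smallskip
\textbf{Step 3}: sharpness.
The Gaussian space in the statement is $\RCD(K,\infty)$ and has $\lambda_1=K>0$ (see \cite[Section 4.1]{BGL} for the latter). Letting $t\to\infty$ in \eqref{eq:J}, we see that the last term in \eqref{eq:main1} is at least $\sqrt{2K/\pi}$. The half-space $\{x_1<0\}$ has measure $1/2$ and perimeter $\sqrt{K/(2\pi)}$, so $h(X)\le\sqrt{2K/\pi}$. The three terms in \eqref{eq:main1} therefore coincide.
\end{proof}

\subsection{From the implicit to the explicit bounds. Proof of Corollary \ref{cor:explicit}}

We use only \eqref{eq:differential}, so it suffices to treat the case $\mm(X)=1$. Let $\sigma(t):=2\int_0^te^{-2Ks}\,ds$. From \eqref{eq:Jprime} one finds
\[
J_K'=\sqrt{\frac2\pi}\sqrt{\frac1\sigma-K},\qquad\sigma J_K''=-J_K'.
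\]
The second identity gives $(\sigma J_K'+J_K)'=\sigma'J_K'$. Since $\sigma J_K'+J_K\to0$ as $t\downarrow0$, it follows that
\[
\sigma(t)J_K'(t)+J_K(t)=\sqrt{\frac2\pi}\int_0^{\sigma(t)}\sqrt{\frac1r-K}\;dr.
\]
The range of $\sigma$ on $(0,\infty)$ is $(0,1/K)$ if $K>0$, and $(0,\infty)$ otherwise. If $\lambda_1>\max\{K,0\}$, we can therefore choose $t$ with $\sigma(t)=1/\lambda_1$. Inserting this $t$ in \eqref{eq:differential} and rescaling $r$ gives \eqref{eq:closed}.

For the two remaining bounds we may assume $\lambda_1>0$.

\subsubsection*{\textbf{Case $K\ge0$}}
The space is in particular $\RCD(0,\infty)$. For $K=0$ the integral in \eqref{eq:closed} equals $2\sqrt{\lambda_1}$, and so $\lambda_1\le\frac8\pi h(X)^2$.

\subsubsection*{\textbf{Case $K<0$}}
Bounding both $\lambda_1$ and $-K$ by their maximum in the integral in \eqref{eq:closed}, we obtain $\lambda_1\le C\,h(X)\sqrt{\max\{\lambda_1,-K\}}$, where
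\[
C:=\sqrt{\frac2\pi}\int_0^1\sqrt{\frac1r+1}\;dr=\sqrt{\frac2\pi}\,\big(\sqrt2+\log(1+\sqrt2)\big)=1.8316\ldots
\]
Hence $\lambda_1\le\max\{C\sqrt{-K}\,h(X),\,C^2h(X)^2\}$, with $C<1.84$ and $C^2<3.36$. \hfill$\Box$

\end{document}
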